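\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{A Thermodynamic Lower Bound on Elastic Energy Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hard parton in the medium of a heavy-ion collision loses energy elastically only if the scattering centers recoil, and their masses are unknown. Hard dihadron correlations favour an elastic share of about 10\%, but this conclusion rests on a particular shower model. We derive a lower bound which needs neither a shower model nor a fit. For thermal scattering centers with an arbitrary mass spectrum, the ratio of the drag $\hat e$ to the momentum broadening $\hat q$ of a fast parton is bounded from below by an explicit function of the trace anomaly per unit pressure. The bound is independent of the coupling and is optimal to within about 4\%. We extend it to excitable centers, dynamical screening, quantum statistics and finite parton energy. If Boltzmann-distributed centers supply the pressure found in lattice QCD, then $\hat e \geq 0.41\,\hat q/\mathrm{GeV}$ for temperatures of 200--400 MeV. With the standard expression for radiative loss, this is an elastic share of at least about 8\% over 5 fm of expanding medium.
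\end{abstract}

\maketitle

\section{Introduction}

How the energy lost by a hard parton is divided between induced radiation and the recoil of medium constituents is an old question in jet quenching \cite{Bjorken}. The answer carries information on the constituents: light ones recoil easily, whereas static ones deflect the parton and take no energy from it.

The pathlength dependence of hadron suppression has been used to limit the elastic share from above, to roughly 10\% \cite{Pheno,Auvinen}. In \cite{Renk}, Renk proposed a constraint from below. A purely radiative shower in the code YaJEM overshoots the away side dihadron yield at low $z_T$, and a drag of about 10\% removes the excess. The resulting scenario was later confronted with more observables \cite{Renk2}. This is, however, a comparison of parameter sets within one model rather than an inequality. It also depends on the treatment of soft gluons, since repeated branching alone can carry energy down to the medium scale \cite{BIM}.

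On the microscopic side, massless constituents give the familiar relation $\hat e = \hat q/(4T)$ between drag and broadening (see e.g.\ \cite{GMT}). Kolevatov and Wiedemann \cite{KW} studied the reduction of the loss with the target mass. Coleman-Smith and M\"uller \cite{CSM}, whose work is closest to ours, found in a parton cascade that $\hat q/\hat e$ grows roughly linearly with that mass. Specific choices of thermal masses, some of them fitted to lattice thermodynamics, are treated in \cite{Peshier,DQPM,Bobek}. Kumar et al.\ \cite{Kumar} have proposed a relation between $\hat e$, the two diffusion coefficients and the gluon condensate. None of these works gives a lower bound valid for an unknown mass spectrum, and we are not aware of one elsewhere.

In this paper we derive such a bound. The idea is that a heavy center contributes as much to the pressure as a light one, but much more to the energy density. The equation of state therefore limits how heavy the centers can be, and hence how little they can recoil. We solve the resulting extremal problem over all mass spectra. All results are analytic and hold within the kinetic description specified below.

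\section{The model}

\subsection{General framework}

In the rest frame of the medium, a massless parton with momentum $p=(E,0,0,E)$ transfers a momentum $q$ to a center with momentum $k$. With $\omega=q^0$, $t=q^2$ and the collision rate $d\Gamma$, we define
\begin{equation}
\hat e=\int d\Gamma\,\omega, \qquad \hat q=\int d\Gamma\,|t| .
\end{equation}
Until Sec.~\ref{S-finite} we take $E\to\infty$, so that $|t|=q_\perp^2$. The integrals may be restricted to any window in $q_\perp$. We make two assumptions.

(i) The centers scatter independently. They are on-shell particles of species $i$ with arbitrary masses $M_i\geq0$ and degeneracies $d_i$, Boltzmann-distributed at temperature $T$. The sum over $i$ may be an integral, so that any positive mass spectrum is allowed.

(ii) The cross section $d\sigma_i$ depends only on $q_\perp^2$. The moments $\sigma_i=\int q_\perp^2 d\sigma_i$ are finite, and any two of them differ by at most a factor $R$.

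The size and shape of the cross section are otherwise free. For gluon exchange with color triplets and octets one has $R=C_A/C_F=9/4$, whatever the running of the coupling or the screening mass.

It is convenient to use $y=k^0-k_z$, for which
\begin{equation}
\label{E-k0}
k^0=\frac{y}{2}+\frac{M_i^2+k_\perp^2}{2y}.
\end{equation}
The flux factor is $y/k^0$, and $d^3k\,y/k^0=dy\,d^2k_\perp$. At fixed $y$, each component of ${\bf k}_\perp$ is thus Gaussian with variance $yT$. Integrating it out leaves the flux
\begin{equation}
\label{E-rho}
\rho_i(y)=\frac{d_iT\,y}{4\pi^2}\exp\left(-\frac{y}{2T}-\frac{M_i^2}{2yT}\right).
\end{equation}
Its moments are modified Bessel functions. With
\begin{equation}
\label{E-uz}
u(x)=\frac{xK_1(x)}{K_2(x)},\qquad z(x)=\frac{xK_2(x)}{K_1(x)},
\end{equation}
evaluated at $x=M_i/T$, and with the number density $n_i$,
\begin{equation}
\label{E-mom}
\begin{gathered}
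\int\! dy\,\rho_i=n_i,\qquad \int\! dy\,\frac{\rho_i}{y}=\frac{n_i}{Tz_i},\\
\int\! dy\,y\rho_i=n_iT(4+u_i).
\end{gathered}
\end{equation}
A massless species has $u=0$ and $z=2$. The partial pressure is $n_iT$ and the partial energy density is $n_iT(3+u_i)$. Let $\langle\dots\rangle$ denote the average over species with weights $n_i/n$, where $n=\sum_in_i$. The pressure $P_c$ and the energy density $\epsilon_c$ of the centers then fix
\begin{equation}
\label{E-ubar}
\bar u\equiv\frac{\epsilon_c-3P_c}{P_c}=\langle u\rangle .
\end{equation}

For $E\to\infty$ the parton's mass shell condition reads $q^0=q_z$. A collision therefore conserves $y$, and Eq.~(\ref{E-k0}) gives
\begin{equation}
\label{E-omega}
\omega=\frac{q_\perp^2+2{\bf k}_\perp\!\cdot{\bf q}_\perp}{2y}.
\end{equation}
The second term averages to zero. Hence $\hat q=n\langle\sigma\rangle$ and
\begin{equation}
\label{E-ratio}
\frac{\hat e}{\hat q}=\frac{1}{2T}\frac{\langle\sigma/z\rangle}{\langle\sigma\rangle}.
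\end{equation}

\subsection{Minimal recoil}

We now minimize Eq.~(\ref{E-ratio}) at fixed $\bar u$. As shown below, Eq.~(\ref{E-uz}) defines a function $z=Z(u)$ on $u\geq0$ which is increasing and concave, with $2+u\leq Z(u)<3+u$. Our main result is
\begin{equation}
\label{E-main}
\boxed{\;\frac{\hat e}{\hat q}\geq\kappa\equiv\frac{\eta}{2T\,Z(\bar u)},\qquad
\eta=\frac{4\sqrt R}{(1+\sqrt R)^2}\;}
\end{equation}
for every medium satisfying (i) and (ii). For $R=9/4$ one has $\eta=24/25$.

To prove it, we use the Cauchy-Schwarz inequality and then the concavity of $Z$:
\begin{equation}
\langle\sigma/z\rangle\geq\frac{\langle\sqrt\sigma\rangle^2}{\langle z\rangle}
\geq\frac{\langle\sqrt\sigma\rangle^2}{Z(\bar u)} .
\end{equation}
Rescale $\sigma$ so that $1\leq\sigma_i\leq R$. Averaging $(\sqrt\sigma-1)(\sqrt R-\sqrt\sigma)\geq0$ gives
\[
(1+\sqrt R)\langle\sqrt\sigma\rangle\geq\langle\sigma\rangle+\sqrt R\geq2\big(\sqrt R\,\langle\sigma\rangle\big)^{1/2}.
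\]
This is the Kantorovich-type inequality
\begin{equation}
\label{E-Kant}
\langle\sqrt\sigma\rangle^2\geq\eta\langle\sigma\rangle ,
\end{equation}
and Eq.~(\ref{E-main}) follows.

A single species with $u(M/T)=\bar u$ has $\hat e/\hat q=1/(2TZ(\bar u))$. The bound is therefore exact for $R=1$. For $R=9/4$, no bound in terms of $T$ and $\bar u$ can exceed it by more than a factor $25/24$.

It remains to establish the properties of $Z$. We use Riccati equations, a standard tool for Bessel ratios \cite{Segura}. Let a dot denote $x\,d/dx$ and set $\delta=z-u-2$. From $K_1'=K_1/x-K_2$ and $K_2'=-K_1-2K_2/x$ we find
\begin{equation}
\label{E-Ric}
\begin{gathered}
\dot u=u(2-\delta),\qquad \dot z=z\delta,\\
\dot\delta=\delta(2+\delta)-2u(1-\delta).
\end{gathered}
\end{equation}

First, $0<\delta<1$ for $x>0$. By Eq.~(\ref{E-mom}), $1/(Tz)$ is the mean of $1/y$ in the distribution (\ref{E-rho}). Its derivative with respect to $M^2$ is $-\mathrm{Var}(1/y)/(2T)<0$, so $\dot z>0$ and $\delta>0$. The same quantity is the thermal mean of $1/k^0$, which exceeds the inverse of the mean energy $T(3+u)$. This gives $\delta<1$. It follows that $u$ increases from 0 to $\infty$, and that $Z$ is increasing and lies between the stated limits.

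Next define $A=(1-\delta)(2-\delta)$ and
\begin{equation}
\label{E-V}
V=\delta A-\dot\delta=2u(1-\delta)-\delta^2(4-\delta).
\end{equation}
The slope is $Z'=z\delta/[u(2-\delta)]$, and
\[
\frac{d\ln Z'}{d\ln x}=-2(1-\delta)+\frac{2\dot\delta}{\delta(2-\delta)}=-\frac{2V}{\delta(2-\delta)} .
\]
So $Z$ is concave if $V>0$. Differentiating Eq.~(\ref{E-V}) gives
\[
\dot V=2uA-(\delta A-V)(2u+8\delta-3\delta^2).
\]
Eliminating $2u(1-\delta)$ with Eq.~(\ref{E-V}) turns this into
\begin{equation}
\dot V=(2+2u+5\delta-2\delta^2)\,V-2A\delta^2(2-\delta).
\end{equation}
The coefficient of $V$ exceeds 2, and the last term is negative. If $V\leq0$ at some $x$, then at all larger $x$ we have $V<0$ and $\dot V<2V$, so that $V\to-\infty$. But Eq.~(\ref{E-V}) shows that $V>-3$. Hence $V>0$ everywhere, which completes the proof.

\subsection{Medium structure}

We relax three of the idealizations, one at a time.

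\emph{Excitable centers.} Suppose that a collision can turn a center $i$ into a state $j$, with microscopic reversibility $d_i\,d\sigma_{ij}=d_j\,d\sigma_{ji}$, and let $\sigma_i$ include all final states. Then $\omega$ acquires the term $(M_j^2-M_i^2)/(2y)$. At given $y$ and $q_\perp$, the transitions $i\to j$ and $j\to i$ together add to $\hat e$ a positive multiple of
\[
(M_j^2-M_i^2)\left(e^{-M_i^2/(2yT)}-e^{-M_j^2/(2yT)}\right)\geq0 .
\]
Thus Eq.~(\ref{E-main}) also holds for composite centers with internal excitations.

\emph{Dynamical screening.} For soft exchange, the screening depends on $\omega$ and (ii) does not apply. In the hard loop approximation, the rate at fixed $q_\perp$ is proportional to $(T/\omega+1/2)\,\mathrm{Im}\,G\,d\omega$, where
\[
G(\omega)=\frac{q_\perp^2}{(q_\perp^2+\omega^2)(q_\perp^2+\Pi_T)}-\frac{1}{q_\perp^2+\omega^2+\Pi_L}
\]
is the retarded propagator at $q_z=\omega$. We apply the light-cone sum rules of \cite{AGZ,CaronHuot,GMT}. They use only the causal analyticity of $G$ in the upper half plane, the static limits $\Pi_L=m_D^2$, $\Pi_T=0$, and the limits $\Pi_T\to m_\infty^2$, $\Pi_L/\omega^2\to0$ at large $\omega$. The dispersion relation for $G$ gives
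\begin{align*}
\int\frac{d\omega}{\pi}\frac{\mathrm{Im}\,G}{\omega}&=G(0)=\frac{m_D^2}{q_\perp^2(q_\perp^2+m_D^2)},\\
\int\frac{d\omega}{\pi}\,\omega\,\mathrm{Im}\,G&=-\lim_{\omega\to\infty}\omega^2G=\frac{m_\infty^2}{q_\perp^2+m_\infty^2}.
\end{align*}
Since $\mathrm{Im}\,G$ is odd, the first integral determines $\hat q$ and the second $\hat e$. At each $q_\perp$,
\begin{equation}
\label{E-HTL}
\frac{d\hat e}{d\hat q}=\frac{m_\infty^2}{2Tm_D^2}\;\frac{q_\perp^2+m_D^2}{q_\perp^2+m_\infty^2}.
\end{equation}
For centers of any mass, $m_D^2$ and $m_\infty^2$ are sums of $n_i/T$ and of $n_i$ times the mean of $1/k^0$, respectively \cite{Segel}. Both sums are weighted with the Casimirs $C_i$, so $m_\infty^2/m_D^2=\langle C/z\rangle/\langle C\rangle\leq1/2$. The first factor in Eq.~(\ref{E-HTL}) is then Eq.~(\ref{E-ratio}) with $\sigma_i\propto C_i$, and the second exceeds unity. Thus Eq.~(\ref{E-main}) again holds.

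\emph{Quantum statistics.} For Bose or Fermi distributions $g_i$, the rate contains $g_i(k)[1\pm g_i(k+q)]$. The measure $dy\,d^2k_\perp d\sigma_i$ and the product $g_i(k)g_i(k+q)$ are invariant under $(k,q)\to(k+q,-q)$, whereas $\omega$ changes sign. The product therefore drops out of $\hat e$. Write $\int_k=d_i\int d^3k/(2\pi)^3$, and let $\epsilon_i$ be the partial energy densities. Two uses of Cauchy-Schwarz and Eq.~(\ref{E-Kant}) give
\[
2\hat e=\sum_i\sigma_i\!\int_k\frac{g_i}{k^0}\geq\sum_i\frac{\sigma_in_i^2}{\epsilon_i}
\geq\frac{n^2\langle\sqrt\sigma\rangle^2}{\epsilon_c}\geq\frac{\eta\,n^2\langle\sigma\rangle}{\epsilon_c}.
\]
A fermion species contributes at most $\sigma_in_i$ to $\hat q$. A boson species contributes at most $\sigma_i\int_kg_i(1+g_i)$, because $2g(k)g(k+q)\leq g(k)^2+g(k+q)^2$.

A mass multiplies the density of states in $k^0$ by the nondecreasing factor $\theta(k^0-M)|{\bf k}|/k^0$. The thermal mean of a decreasing function of $k^0$ is therefore largest at $M=0$. Applied to $1+g$ for bosons, this gives $\hat q\leq[\zeta(2)/\zeta(3)]\,n\langle\sigma\rangle$. Applied to $\ln(1+e^{-k^0/T})/g$ for fermions, it gives $P_i\leq[7\zeta(4)/6\zeta(3)]\,n_iT$ for the partial pressure. Bosons have $P_i=T\int_k\ln(1+g_i)\leq n_iT$. The product of the two constants is less than $1.44=3\eta/2$ for $R=9/4$, so that for any mixture of statistics
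\begin{equation}
\label{E-quantum}
\frac{\hat e}{\hat q}\geq\frac{P_c}{3T\epsilon_c}=\frac{1}{3T(3+\bar u)} .
\end{equation}
We do not claim that this constant is optimal.

\subsection{Finite parton energy}
\label{S-finite}

The mechanism of \cite{Renk} involves subleading gluons of a few GeV, for which the limit $E\to\infty$ is not justified. We therefore return to (i) and use exact two-body kinematics, with $p\cdot k=Ey$ and $s=M^2+2Ey$.

After averaging over the azimuth in the center of mass frame, $q$ is a linear combination of $p$ and $k$. The conditions $q\cdot p=t/2$ and $q\cdot k=-t/2$ fix it to be
\begin{equation}
\label{E-qbar}
\bar q^{\,\mu}=\frac{|t|}{2Ey}\left[\left(1+\frac{M^2}{Ey}\right)p^\mu-k^\mu\right].
\end{equation}
By Eq.~(\ref{E-k0}), the mean of $k^0$ at fixed $y$ is $y/2+M^2/(2y)+T$. The mean loss at fixed $y$ and $t$ is thus
\begin{equation}
\bar\omega=|t|\left(\frac{s}{4Ey^2}-\frac{T}{2Ey}-\frac{1}{4E}\right).
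\end{equation}
In terms of the transport cross section $\sigma_i^{\rm tr}=\int(1-\cos\theta_{\rm cm})\,d\sigma_i$, one has $\sigma_i\equiv\int|t|\,d\sigma_i=2E^2y^2\sigma_i^{\rm tr}/s$. Using $2Ey\leq s$ in the second term of $\bar\omega$, we obtain
\begin{equation}
\label{E-efinite}
\hat e\geq\frac{E-T}{2}\sum_i\int dy\,\rho_i\,\sigma_i^{\rm tr}-\frac{\hat q}{4E}.
\end{equation}

We replace (ii) by the following assumption. There are a nonincreasing function $\phi(y)$ and constants $1\leq c_i\leq R$ such that
\begin{equation}
\label{E-hyp}
\sigma_i^{\rm tr}\geq c_i\phi(y),\qquad \sigma_i\leq c_i\,Ey\,\phi(y).
\end{equation}
For massless centers this says that the transport cross section does not grow with energy.

For arbitrary masses, Eq.~(\ref{E-hyp}) is satisfied by the screened form $d\sigma_i/dt\propto(|t|+\mu^2)^{-2}$ with constant total cross section $c_i\sigma_0$, including the isotropic limit. To see this, let $m(t_m)$ be the mean of $|t|$ on $[0,t_m]$, where $t_m=4E^2y^2/s\leq2Ey$. The function $m$ increases with $t_m$. The ratio $m/t_m$ does not, since the distribution of $|t|/t_m$ shifts towards zero. As $\sigma_i=c_i\sigma_0m$ and $\sigma_i^{\rm tr}=2c_i\sigma_0m/t_m$, the choice $\phi=\sigma_0\,m(2Ey)/(Ey)$ works.

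In the measure $\sum_ic_i\rho_i\,dy$, the mean of $y$ is $T(4+\langle cu\rangle/\langle c\rangle)$, which is at most
\begin{equation}
\label{E-ybar}
\bar y=T(4+R\,\bar u).
\end{equation}
Since $\phi$ is nonincreasing, its covariance with $y$ is not positive (Chebyshev's inequality). Hence $\hat q\leq E\bar y\sum_ic_i\int dy\,\rho_i\phi$. Inserting this into Eq.~(\ref{E-efinite}) gives, for all $E\geq T$,
\begin{equation}
\label{E-finite}
\frac{\hat e}{\hat q}\geq\frac{1-T/E}{2\bar y}-\frac{1}{4E}.
\end{equation}
Massless centers with constant $\sigma^{\rm tr}$ give equality at every $E$. The bound is weaker than Eq.~(\ref{E-main}) even at large $E$, because $\sigma_i$ is now allowed to grow linearly with energy.

\section{Results}

All the bounds decrease with $\bar u$, so we need only an upper limit on it. We assume that the centers carry no more than the total enthalpy $\epsilon+P$ of the medium. If they supply at least a fraction $f$ of the pressure, then
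\begin{equation}
\label{E-f}
\bar u\leq\frac{\epsilon+P}{fP}-4 .
\end{equation}
The value $f=1$ covers an ideal mixture of centers, with or without a positive bag constant, and gives $\bar u\leq(\epsilon-3P)/P$. Table~\ref{T-bounds} lists the resulting bounds for the HotQCD parametrization of the equation of state \cite{HotQCD}. A 10\% change in $\bar u$ moves $\kappa$ by at most about 5\%.

The assumption $f=1$ can be avoided by counting the centers directly. If quark flavor is carried in single units by independent centers, their density is at least $T(2\chi_l+\chi_s)$, where $\chi_l$ and $\chi_s$ are the light and strange quark number susceptibilities. The lattice values \cite{Susc} give $(2\chi_l+\chi_s)/T^2=2.61$, 2.73, 2.78 and 2.80 at $T=250$, 300, 350 and 400 MeV. We may then replace $fP$ by $T^2(2\chi_l+\chi_s)$ in Eq.~(\ref{E-f}). This version counts no gluons at all and does not depend on a bag function.

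\begin{table}[htb]
\caption{\label{T-bounds}Lattice input and lower bounds on $\hat e/\hat q$ in GeV$^{-1}$, for $R=9/4$. We use $f=1$ except in the row marked $\chi$. The last row is the value for massless centers.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$T$ [MeV] & 200 & 250 & 300 & 350 & 400\\
\hline
$P/T^4$ & 1.62 & 2.49 & 3.08 & 3.50 & 3.79\\
$\bar u$ & 2.49 & 1.44 & 0.96 & 0.69 & 0.53\\
$Z(\bar u)$ & 5.18 & 4.02 & 3.46 & 3.13 & 2.92\\
\hline
Eq.~(\ref{E-main}) & 0.46 & 0.48 & 0.46 & 0.44 & 0.41\\
Eq.~(\ref{E-main}), $\chi$ & -- & 0.51 & 0.38 & 0.30 & 0.25\\
Eq.~(\ref{E-quantum}) & 0.30 & 0.30 & 0.28 & 0.26 & 0.24\\
Eq.~(\ref{E-finite}), $E=4$ GeV & 0.18 & 0.20 & 0.19 & 0.17 & 0.15\\
\hline
$1/(4T)$ & 1.25 & 1.00 & 0.83 & 0.71 & 0.63\\
\end{tabular}
\end{ruledtabular}
\end{table}

The main bound is almost independent of temperature: $\kappa\geq0.41$ GeV$^{-1}$ throughout the table. No mass spectrum can lower $\hat e/\hat q$ below its massless value by more than a factor 2.7 at 200 MeV, or 1.5 at 400 MeV. The static limit is thus excluded. The row for $E=4$ GeV shows that the drag on subleading partons, introduced in \cite{Renk} to describe the data, is also unavoidable under Eq.~(\ref{E-hyp}).

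The bound is local and can be integrated along any path. In a flowing medium, let $F=\cosh\rho-\sinh\rho\cos\psi$, with flow rapidity $\rho$ and angle $\psi$ between flow and parton. The collision rate is multiplied by $F$. For $E\to\infty$, Eq.~(\ref{E-qbar}) is parallel to $p$, so the loss per collision is divided by $F$. In terms of the laboratory frame $\hat q$,
\begin{equation}
\label{E-path}
\Delta E_{\rm el}\geq\int d\tau\,\kappa(T)\,\frac{\hat q(\tau)}{F(\tau)} .
\end{equation}
This survives averaging over any distribution of vertices and directions, in particular the one selected by a dihadron trigger. Without transverse flow, each GeV$^2$ of collisional broadening on the away side implies at least 0.41 GeV of elastic loss. The broadening can be accessed through dihadron angular correlations \cite{Chen}, once its radiative part has been removed.

To convert this into a share of the total loss, we need the radiative loss. For a parton produced at $\tau=0$, the harmonic approximation at $E\to\infty$ gives \cite{BDMS,Arnold}
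\begin{equation}
\label{E-rad}
\Delta E_{\rm rad}=\frac{\alpha_sN_c}{2}\int d\tau\,\tau\,\hat q(\tau).
\end{equation}
Take $F=1$ and $\hat q\propto1/\tau$ between $\tau_0$ and $L$. The normalization of $\hat q$ cancels, and
\begin{equation}
\frac{\Delta E_{\rm el}}{\Delta E_{\rm rad}}\geq\frac{2\kappa_{\min}}{\alpha_sN_c}\,\frac{\ln(L/\tau_0)}{L-\tau_0}.
\end{equation}
We use $\alpha_s=0.3$, $\tau_0=0.6$ fm and $\kappa_{\min}=0.41$ GeV$^{-1}=0.081$ fm, which applies to paths within the temperature range of the table. The elastic share is then at least about 13\%, 11\% and 8\% for $L=2$, 3 and 5 fm. With the smallest high-energy entry of the table, 0.24 GeV$^{-1}$, the last number becomes about 5\%. These percentages inherit the accuracy of Eq.~(\ref{E-rad}), whereas the bounds on $\hat e/\hat q$ do not depend on it.

Steep spectra are insensitive to rare large losses, so one may ask whether the bound has any effect on hadron suppression. Independent collisions multiply a spectrum $e^{-\lambda E}$ by $\exp(-\int d\tau\,\Phi)$, with $\Phi=\int d\Gamma\,(1-e^{-\lambda\omega})$ (see \cite{Jackson} for the perturbative quenching weight). By Eq.~(\ref{E-omega}), $\omega$ is Gaussian at fixed $y$ and $q_\perp$, with mean $q_\perp^2/(2y)$ and variance $q_\perp^2T/y$. The mean of $e^{-\lambda\omega}$ is therefore $e^{-a/y}$, where $a=\lambda'q_\perp^2/2$ and $\lambda'=\lambda(1-\lambda T)$.

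For $0<\lambda<1/T$ all contributions to $\Phi$ are positive, and we may keep only those with $q_\perp<\Lambda$. For these,
\[
1-e^{-a/y}\geq\frac{a}{a+y}\geq\frac{\lambda'q_\perp^2}{2y+\lambda'\Lambda^2}.
\]
The right side is convex and decreasing in $y$. Under (i) and (ii), Jensen's inequality and Eq.~(\ref{E-ybar}) give
\begin{equation}
\Phi\geq\frac{\lambda'\,\hat q(\Lambda)}{2\bar y+\lambda'\Lambda^2},
\end{equation}
where $\hat q(\Lambda)$ includes transfers below $\Lambda$. For $T=300$ MeV, $\lambda=0.5$ GeV$^{-1}$ and $\Lambda=2$ GeV this is $\Phi\geq0.078\,\hat q(\Lambda)/\mathrm{GeV}^2$. The suppression itself is thus bounded from below.

The lower bound on the elastic share has the same size as the value favoured in \cite{Renk}, although no jet data enter it. We have not refitted those data. The bound also lies close to the upper limit from pathlength dependence. If that limit holds, the elastic share is confined to a narrow range, and the medium absorbs nearly the least recoil that its equation of state permits.

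Our derivation does not cover a medium without identifiable scattering centers. It also weakens if the scattering is due to a rare species which contributes little to the pressure, so that $f$ is small or $R$ is large. Even then, Cauchy-Schwarz applied to Eq.~(\ref{E-mom}) gives
\begin{equation}
\hat e\geq\frac{\hat q^{\,2}}{2\sigma_{\max}(\epsilon+P)},
\end{equation}
with $\sigma_{\max}$ the largest $\sigma_i$. At fixed $\hat q$, the drag can vanish only if a cross section diverges. A measured $\hat e/\hat q$ well below the values in Table~\ref{T-bounds} could therefore not be explained by heavy quasiparticles that make up the bulk of the medium. It would point to rare, very strong scatterers, or to a failure of the kinetic description.

\end{document}
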